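\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\br}[1]{{\langle #1 \rangle}}
\newcommand{\ck}{^\vee}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\hy}{\hat{y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Scat}{\operatorname{Scat}}

\title{A first-order computation of the affine limiting wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The walls of a rank-$2$ cluster scattering diagram of affine type accumulate at a single limiting wall.
The function on this wall was found by Reineke in the skew-symmetric case and by Reading in general.
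We give a short proof that treats both cases at once and uses only the definition of the diagram.
We apply the consistency relation to one monomial and one binomial and extract a single graded piece.
The result is a pair of linear equations that determine the function.
The same grading gives a short derivation of Reading's signed Narayana series.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro sec}
In this paper, we give a direct proof of the formula \cite[Theorem~3.4]{Reading} for the function on the limiting wall of a rank-$2$ cluster scattering diagram of affine type.
The formula, stated below as Theorem~\ref{main thm}, says that for the appropriate monomial~$t$, the function is $1+2t+3t^2+\cdots$ in the skew-symmetric case and $1+3t+5t^2+\cdots$ otherwise.

The proof is in Section~\ref{wall sec}.
We grade Laurent monomials so that crossing the limiting wall multiplies a monomial of degree $d$ by the $d$th power of the unknown function.
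The walls on one side of the limiting wall create only terms of higher degree, and the walls on the other side create only terms of lower degree.
To first order, the contributions of the latter walls simply add.
It turns out that this first-order information, for just two cluster variables, determines every coefficient of the function.
In Section~\ref{Nar sec}, we use the grading again to recover the signed Narayana series of \cite[Theorem~3.10]{Reading}.

Several proofs of the formula are known.
Reineke \cite{Reineke1,Reineke2} obtained the skew-symmetric case from moduli spaces of quiver representations.
Gaiotto, Moore, and Neitzke \cite[Appendix~A]{GMN} gave an elementary proof of the corresponding wall-crossing identity by solving a nonlinear recurrence in closed form and passing to limits.
Reading \cite{Reading} proved both cases by using results of Gross, Hacking, Keel, and Kontsevich \cite{GHKK} to reduce to a limit of products of powers of $F$-polynomials, which he evaluated by a separate induction in each case.
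Matsushita \cite{Matsushita} derived the skew-symmetric case from the pentagon relation by an induction on infinite products, and deduced the other case by further rearrangement.
(The arguments of \cite{GMN,Matsushita} produce all the other walls as well.)
There is also a combinatorial formula for every rank-$2$ wall function, due to Burcroff, Lee, and Mou \cite{BLM1,BLM2}.

The proof given here needs no results about cluster algebras, no dilogarithm identities, and no prior knowledge of the other non-initial walls.
The only recurrence to be solved says that a sequence is periodic.
The ideas that we borrow from earlier work are identified in Remarks~\ref{credit} and~\ref{Nar credit}.

We use the transposed, principal-coefficients conventions of \cite{Reading}, so that our statements can be compared directly with the statements there.
Section~\ref{def sec} recalls the definitions that we need.

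\section{Transposed cluster scattering diagrams in rank $2$}\label{def sec}

\subsection{Exchange matrices, roots and weights}
Throughout, the exchange matrix is
\[
B=\begin{bmatrix}0&b\\-2m&0\end{bmatrix},\qquad\text{where }(m,b)=(1,2)\text{ or }(2,1).
\]
In both cases $mb=2$.
Let $V$ be a real vector space with a basis $\alpha_1,\alpha_2$ of \newword{simple roots}.
The \newword{simple co-roots} for $B$ are $\alpha_1\ck=\alpha_1$ and $\alpha_2\ck=m^2\alpha_2$.
The \newword{fundamental weights} $\rho_1,\rho_2\in V^*$ form the basis dual to $\alpha_1\ck,\alpha_2\ck$, and quadrants of~$V^*$ refer to this basis.

We call $\beta=i\alpha_1+j\alpha_2$ \newword{primitive} if $i$ and $j$ are coprime nonnegative integers.
In that case, $\beta\ck$ is the smallest positive multiple of $\beta$ in the lattice spanned by the simple co-roots:
\begin{equation}\label{coroot}
\beta\ck=\frac{m^2i\,\alpha_1\ck+j\,\alpha_2\ck}{\gcd(m^2i,j)}.
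\end{equation}

We work in the ring $R=\Bbbk[x_1^{\pm1},x_2^{\pm1}][[y_1,y_2]]$, for a field $\Bbbk$ of characteristic zero.
Set
\[
\hy_1=y_1x_2^{-2m}\qquad\text{and}\qquad\hy_2=y_2x_1^{b},
\]
and write $x^{i\rho_1+j\rho_2}=x_1^ix_2^j$ and $\hy^{i\alpha_1+j\alpha_2}=\hy_1^i\hy_2^j$.

\subsection{Walls and consistency}
Let $\beta=i\alpha_1+j\alpha_2$ be primitive.
A \newword{wall} normal to $\beta$ is a pair $(\dd,f)$, where $\dd$ is the line $\beta^\perp\subset V^*$ or one of its two rays, and $f$ is a power series in $\hy^\beta$ with constant term $1$.
The exponent of $x$ in $\hy^\beta$ is $bj\rho_1-2mi\rho_2$, which lies in $\beta^\perp$.
The wall is \newword{outgoing} if $\dd$ does not contain this vector.

Let $\p_{\beta,f}$ be the continuous $\Bbbk$-algebra automorphism of $R$ that fixes $y_1$ and $y_2$ and has
\begin{equation}\label{crossing}
\p_{\beta,f}(x^\lambda)=x^\lambda f^{\br{\lambda,\beta\ck}}.
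\end{equation}
This automorphism fixes $\hy^\beta$, so $\p_{\beta,f}\circ\p_{\beta,g}=\p_{\beta,fg}$.
Crossing $(\dd,f)$ from the side where $\br{\,\cdot\,,\beta}$ is positive acts by $\p_{\beta,f}$, and crossing in the other direction acts by its inverse.

A \newword{scattering diagram} is a collection of walls of which only finitely many are nontrivial modulo any given power of the ideal $(y_1,y_2)$.
Consider a path that avoids the origin, has its endpoints off the walls, and crosses walls transversely.
Its \newword{path-ordered product} is the composition of the automorphisms for its crossings, with the first crossing on the right.
This is computed modulo each power of $(y_1,y_2)$, where it is a finite composition.
The diagram is \newword{consistent} if paths with the same endpoints have the same path-ordered product.

The \newword{transposed cluster scattering diagram} $\Scat^T(B)$ is the consistent scattering diagram made up of the two initial walls $(\alpha_1^\perp,1+\hy_1)$ and $(\alpha_2^\perp,1+\hy_2)$ together with outgoing walls.
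Such a diagram exists, and it is unique up to changes that preserve all path-ordered products \cite[Theorem~1.12]{GHKK}.

An outgoing wall normal to $\beta=i\alpha_1+j\alpha_2$ must be supported on the ray $\dd_\beta$ spanned by $-bj\rho_1+2mi\rho_2$.
As $j/i$ increases from $0$ to $\infty$, this ray turns counterclockwise through the closed second quadrant.
Let $f_\beta$ be the product of the functions on all walls of $\Scat^T(B)$, initial or not, that contain $\dd_\beta$.
The \newword{limiting wall} is $(\dd_\delta,f_\delta)$ for $\delta=\alpha_1+m\alpha_2$.
Its ray is spanned by $-\rho_1+m\rho_2$, and its function is a power series in
\[
t=\hy^\delta=\hy_1\hy_2^m.
\]

\section{Scattering diagrams of rank-$2$ affine type}

\subsection{The limiting wall}\label{wall sec}
Our goal is the following result, which is \cite[Theorem~3.4]{Reading}.

\begin{theorem}\label{main thm}
The limiting wall of $\Scat^T(B)$ carries the function
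\[
f_\delta=\sum_{k\ge0}(mk+1)t^k=
\begin{dcases}
\frac1{(1-\hy_1\hy_2)^2}&\text{if }B=\begin{bsmallmatrix*}[r]0&2\\-2&0\end{bsmallmatrix*},\\[3pt]
\frac{1+\hy_1\hy_2^2}{(1-\hy_1\hy_2^2)^2}&\text{if }B=\begin{bsmallmatrix*}[r]0&1\\-4&0\end{bsmallmatrix*}.
\end{dcases}
\]
\end{theorem}

Define the \newword{degree} of a monomial $x^\lambda y_1^iy_2^j$ to be $\br{\lambda,\delta\ck}$.
Since $\delta\ck=m\alpha_1\ck+\alpha_2\ck$, we have
\[
\deg x_1=m,\qquad\deg x_2=1,\qquad\deg\hy_1^i\hy_2^j=2(j-mi).
\]

We compare two paths from the first quadrant to the third.
The counterclockwise path crosses first the rays $\dd_\beta$ with $\deg\hy^\beta<0$, then $\dd_\delta$, and then the rays with $\deg\hy^\beta>0$.
Let $\p_-$, $\p_0$, and $\p_+$ be the ordered products of the $\p_{\beta,f_\beta}$ over these three groups of rays.
The clockwise path crosses only the initial walls, first $\alpha_2^\perp$ and then $\alpha_1^\perp$.
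Both paths cross every wall from its positive side, so by consistency
\begin{equation}\label{consistency}
\p_+\circ\p_0\circ\p_-=\sigma,\qquad\text{where }\sigma=\p_{\alpha_1,1+\hy_1}\circ\p_{\alpha_2,1+\hy_2}.
\end{equation}
Applying \eqref{consistency} to $x_1$ and setting $y_2=0$, we see that $f_{\alpha_1}=1+\hy_1$.

The monomials in $\hy_1$ and $\hy_2$ of degree $-2$ are $\hy^{\beta_k}=t^k/\hy_2$ for $k\ge1$, where $\beta_k=k\alpha_1+(mk-1)\alpha_2$.
Because $mk-1$ is coprime to both $m$ and $k$, each $\beta_k$ is primitive, and \eqref{coroot} gives
\begin{equation}\label{beta k}
\beta_k\ck=m^2k\,\alpha_1\ck+(mk-1)\alpha_2\ck.
\end{equation}
Let $c_k$ be the coefficient, as yet unknown, of $\hy^{\beta_k}$ in $f_{\beta_k}$.
Also set $c_0=1$.

\begin{lemma}\label{degree lem}
If $M=x^\lambda y_1^iy_2^j$ has degree $d$, then
\begin{enumerate}[\rm(i)]
\item\label{zero}
$\p_0^{-1}(M)=f_\delta^{-d}M$, which again has degree $d$.
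\item\label{plus}
$\p_+^{-1}(M)=M+(\text{terms of degree greater than }d)$.
\item\label{minus}
$\displaystyle\p_-(M)=M+\frac{M}{\hy_2}\sum_{k\ge1}\br{\lambda,\beta_k\ck}\,c_kt^k+(\text{terms of degree at most }d-4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work modulo a power of $(y_1,y_2)$, so that all products are finite.
Assertions \eqref{zero} and \eqref{plus} are immediate from \eqref{crossing}.
For \eqref{minus}, write each factor of $\p_-$ as $\id+E_\beta$, so that $E_\beta(M)=M\bigl(f_\beta^{\br{\lambda,\beta\ck}}-1\bigr)$.
Each $E_\beta$ lowers degree by at least $2$, so any composition of two or more of them lowers degree by at least $4$.
Thus, up to terms of degree at most $d-4$, we have $\p_-(M)=M+\sum_\beta E_\beta(M)$.
The part of $E_\beta(M)$ of degree $d-2$ is $\br{\lambda,\beta_k\ck}\,c_k\hy^{\beta_k}M$ if $\beta=\beta_k$, and is zero if $\beta$ is none of the $\beta_k$.
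\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
Let $x_0=x_2^{-1}+x_2^{-1}\hy_2$.
The first crossing in $\sigma$ sends $x_2$ to $x_2(1+\hy_2)$ and $x_0$ to $x_2^{-1}$.
The second fixes $x_2$ and sends $\hy_2$ to $\hy_2(1+\hy_1)^b$.
Thus
\begin{equation}\label{sigma}
\sigma(x_0)=x_2^{-1}\qquad\text{and}\qquad\sigma(x_2)=x_2+x_2\hy_2(1+\hy_1)^b.
\end{equation}
The terms of lowest degree in these two expressions are $x_2^{-1}$ and $x_2\hy_2\hy_1^b=x_2t^b/\hy_2$, and both have degree $-1$.
By \eqref{consistency}, $\p_-=\p_0^{-1}\circ\p_+^{-1}\circ\sigma$.
Parts \eqref{zero} and \eqref{plus} of Lemma~\ref{degree lem} therefore show that the parts of degree $-1$ in $\p_-(x_0)$ and $\p_-(x_2)$ are, respectively,
\[
x_2^{-1}f_\delta\qquad\text{and}\qquad\frac{x_2}{\hy_2}\,t^bf_\delta.
\]

Now compute the same two parts using Lemma~\ref{degree lem}\eqref{minus}.
The monomial $x_2^{-1}$ contributes only itself.
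The monomials $x_2^{-1}\hy_2$ and $x_2$ have degree $1$, with $\lambda=b\rho_1-\rho_2$ and $\lambda=\rho_2$ respectively.
By \eqref{beta k}, these weights pair with $\beta_k\ck$ to give $mk+1$ and $mk-1$.
Comparing the two computations, we obtain
\begin{equation}\label{two eqs}
f_\delta=\sum_{k\ge0}(mk+1)c_kt^k\qquad\text{and}\qquad t^bf_\delta=\sum_{k\ge1}(mk-1)c_kt^k.
\end{equation}
Since $m(k+b)-1=mk+1\neq0$, it follows that $c_{k+b}=c_k$ for all $k\ge0$.
We have $c_0=1$.
If $b=2$, then also $c_1=1$, because in that case $\beta_1=\alpha_1$ and $f_{\alpha_1}=1+\hy_1$.
So every $c_k$ is $1$, and the first equation in \eqref{two eqs} reads
\[
f_\delta=\sum_{k\ge0}(mk+1)t^k=\frac{1+(m-1)t}{(1-t)^2}.\qedhere
\]
\end{proof}

\begin{remark}\label{other cases}
Every $2\times2$ exchange matrix of affine type arises from one of our two matrices by swapping the indices, by negating, or both.
Swapping the indices is only a relabeling.
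To pass from $B$ to $-B$, apply the antipodal map to $V^*$ and substitute $x_i^{-1}$ for each $x_i$.
This carries the monomials $\hy_i$, the initial walls, the outgoing walls, and the path-ordered products for $B$ to those for $-B$.
Thus Theorem~\ref{main thm} covers all rank-$2$ affine cases.
\end{remark}

\begin{remark}\label{credit}
Factoring a wall-crossing automorphism into negative, zero, and positive parts as in \eqref{consistency} is a standard device of Kontsevich and Soibelman \cite{KS}.
Isolating a wall function by sorting monomials according to slope is the idea of \cite[Proposition~3.1]{Reading}.
Reading off a wall function by means of an exponent that pairs to $\pm1$ with the normal to the wall also underlies the formula of \cite{BLM1,BLM2}.
What we add is the observation that, for the cluster variables $x_0$ and $x_2$, the part of $\p_-(x_i)$ that records $f_\delta$ lies just one step below the leading term.
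It therefore depends \emph{linearly} on the other walls, and the two resulting equations \eqref{two eqs} determine all of their unknowns.
\end{remark}

\subsection{The Narayana series}\label{Nar sec}
We now take $m=1$ and $b=2$, and we write $u=x_1^{-1}x_2$, so that $\deg u=0$ and $t=y_1y_2u^{-2}$.
The automorphism $\p_-^{-1}$ is the path-ordered product clockwise from the limiting ray to the first quadrant, called $\p_\infty$ in \cite{Reading}.
Define $\N\in\Bbbk[[\hy_1,\hy_2]]$ by $\p_-^{-1}(u)=u\N$, and note that $\N$ has constant term $1$.
The following is the expansion of $\N$ given in \cite[Theorem~3.10]{Reading}.
That theorem also interprets $\N$ as a limit of ratios of $F$-polynomials, an interpretation that we neither use nor reprove.

\begin{theorem}\label{Nar thm}
$\displaystyle\N=1+\hy_1+\hy_1\sum_{i,j\ge1}\frac{(-1)^{i+j}}{i}\binom ij\binom i{j-1}\hy_1^i\hy_2^j$.
\end{theorem}

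\begin{proof}
Let $\vartheta=(x_2+y_1x_0)/x_1=u(1+t+\hy_1)$.
By Lemma~\ref{degree lem}\eqref{minus}, $\p_-(\vartheta)$ is $u(1+t)$ plus terms of negative degree.
On the other hand, \eqref{sigma} and $\sigma(x_1)=x_1(1+\hy_1)$ give $\sigma(\vartheta)=u(1+t+\hy_2)$.
So, by the rest of the lemma, $\p_-(\vartheta)=\p_0^{-1}(\p_+^{-1}(\sigma(\vartheta)))$ has no terms of negative degree.
Hence $\p_-(\vartheta)=u(1+t)=u+y_1y_2u^{-1}$.
Applying $\p_-^{-1}$ and dividing by $u$, we find that
\begin{equation}\label{quadratic}
1+t+\hy_1=\N+\frac t\N,
\end{equation}
or equivalently $(\N-1)(\N-t)=\hy_1\N$.
Thus $\N=1+\hy_1(1+H)$ for $H=t/(\N-t)$.
Substituting this into $H(\N-t)=t$ gives $H=\hy_1(1+H)(\hy_2-H)$.
By Lagrange inversion, for $i\ge1$ the coefficient of $\hy_1^i$ in $H$ is the coefficient of $z^{i-1}$ in $\frac1i(1+z)^i(\hy_2-z)^i$, namely $\sum_{j\ge1}\frac{(-1)^{i+j}}i\binom ij\binom i{j-1}\hy_2^j$.
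\end{proof}

\begin{remark}\label{Nar credit}
The idea of finding $\N$ from \eqref{quadratic} appears in \cite[Remark~3.15]{Reading}, where it is credited to an anonymous referee.
The equation is obtained there by a sketch involving broken lines whose endpoints approach the limiting ray.
Here the comparison of degrees takes the place of the broken lines and the limit.
As explained in \cite[Remark~3.14]{Reading}, the closed form of $\N$ also follows from work of \c{C}anak\c{c}\i\ and Schiffler~\cite{CaSch}.
\end{remark}

\end{document}
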